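# Lefschetz hulls from Weierstrass division and Hensel's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aschenbrenner and Schoutens proved that every Noetherian local ring of equal characteristic zero has a faithfully flat extension which is an ultraproduct of complete local rings of prime characteristic, and that this extension can be made functorial. Their proof rests on Rotthaus' approximation theorem. We prove the full functorial theorem from textbook commutative algebra, without citing any approximation or desingularization theorem.

## 1. Introduction

### The theorem

Fix a non-principal ultrafilter on the set of primes and algebraically closed fields $K_p$ of characteristic $p$. Let $K=\operatorname{ulim}_p K_p$ be their ultraproduct.

The category $\mathbf{Coh}_K$ of [AS] has as objects the quadruples $\Lambda=(R,\mathbf x,k,u)$, where

- $(R,\mathfrak m)$ is a Noetherian local ring;
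- $\mathbf x=(x_1,\dots,x_n)$ generates $\mathfrak m$;
- $k\subseteq R$ is a subfield over which $R/\mathfrak m$ is algebraic;
- $u\colon R\to K$ is a homomorphism with kernel $\mathfrak m$.

A morphism $\Lambda\to(S,\mathbf y,l,v)$ is a local homomorphism $\alpha\colon R\to S$ such that $\alpha(\mathbf x)$ is an initial segment of $\mathbf y$, $\alpha(k)\subseteq l$, and $v\alpha=u$.

Let $\mathcal W$ be a set with a non-principal ultrafilter. The objects of $\mathbf{Lef}_{\mathcal W}$ are the characteristic zero ultraproducts over $\mathcal W$ of complete Noetherian local rings of prime characteristic with algebraically closed residue fields. Its morphisms are the ultraproducts of local homomorphisms.

**Theorem 1** ([AS, Theorem 4.3]). *There are $\mathcal W$, a functor $\mathfrak D\colon\mathbf{Coh}_K\to\mathbf{Lef}_{\mathcal W}$, and faithfully flat homomorphisms $\eta_\Lambda\colon R\to\mathfrak D(\Lambda)$ that are natural in $\Lambda$. In particular, every Noetherian local ring containing $\mathbb Q$ has a faithfully flat local extension which is an ultraproduct of rings of prime characteristic.*

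Our hulls have the same form as those of [AS]. We construct compatible $K[X_1,\dots,X_n]$-algebra maps
$$\eta_n\colon K[[X_1,\dots,X_n]]\longrightarrow \operatorname{ulim}_w K_w[[X_1,\dots,X_n]]\qquad(n\ge0),$$
as in [AS, Theorem 3.10]. Each $\mathfrak D(\Lambda)$ is a quotient of one of the rings on the right, and its maximal ideal is $\mathfrak m\mathfrak D(\Lambda)$.

### Previous proofs

The difficulty lies in the maps $\eta_n$. In [AS] a single $\eta_n$ is obtained from Artin's approximation theorem [A2]; see also [Sc, Chapter 7]. Compatibility for all $n$ is obtained from nested approximation. This is deduced from Rotthaus' theorem on excellent Henselian rings [R], which in turn uses the Artin–Rotthaus structure theorem [AR].

One can replace Rotthaus' theorem by Popescu's general Néron desingularization [P1, Sp, Sw]. A simplified treatment for local $\mathbb Q$-algebras is given in [P2]; it still removes the non-smooth locus one minimal prime at a time. The elementary proof of nested approximation in [CPR] covers linear equations only. I know of no earlier proof of Theorem 1 that avoids both Rotthaus' and Popescu's theorems.

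### What is new

We replace this whole chain of results by a three-step proof of one lifting theorem, Theorem 2. Its statement is a consequence of Popescu's theorem; the contribution is the direct proof.

The main point is to lift solutions along *arbitrary* Henselian surjections. This makes the statement stable under Weierstrass induction, and it lets us apply the statement directly to ultraproducts. It also lets us use the case of constant coefficients to handle power series coefficients: a short argument with derivations then puts a nonzero element of the Jacobian ideal into the coefficient ring. We need no excellent rings, regular morphisms, Néron blow-ups, or induction on a non-smooth locus.

A second observation, in Section 6, is that the case of constant coefficients alone already gives Theorem 1 as stated, with larger hulls.

### Borrowed ideas

The induction by Weierstrass division and Tougeron's form of Newton's lemma is Artin's [A1, A2]. The case $m=0$ of Theorem 2 is a form of the theorems of Płoski [Pł] and Artin–Rotthaus [AR]. Solving modulo a Jacobian element of the base ring and then lifting is a strategy found in [E, P1, R]. The map $\rho$ of Section 4 comes from [BDLD]. The ultrafilter argument and the use of Cohen presentations follow [AS]. The Tor argument in Lemma 5 is the standard one for big Cohen–Macaulay modules over regular rings; cf. [HH]. All of these arguments are given in full below.

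## 2. Standard facts

Besides Łoś' theorem, Cohen's structure theorem and basic properties of regular local rings, we use three facts. In Sections 2 and 3, $K$ may be any field of characteristic zero. We write $\partial F$ for the Jacobian matrix of a tuple $F$ of polynomials.

**(W) Weierstrass preparation and division.** Let $B=K[[X_1,\dots,X_n]]$ and $B'=K[[X_2,\dots,X_n]]$. After a linear change of variables, a given nonzero element of $B$ is a unit times a *distinguished* polynomial $P\in B'[X_1]$. This means that $P$ is monic with non-unit lower coefficients; $P=1$ is allowed. For every distinguished $P$, the map $B'[X_1]/(P)\to B/(P)$ is bijective.

**(J) Jacobian criterion** [Ma, §§14, 30]. Let $\mathfrak p\subseteq\mathfrak q$ be primes of a polynomial ring $K[Y]$ in finitely many variables, with $(K[Y]/\mathfrak p)_{\mathfrak q}$ regular. Then there are $G=(G_1,\dots,G_e)$ in $\mathfrak p$ and $h\notin\mathfrak q$ such that $h\mathfrak p\subseteq(G)$ and $\partial G$ has rank $e$ modulo $\mathfrak q$.

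**(H) Henselian rings** [Mi, I.4]. A local ring is Henselian if and only if, for every system of $e$ polynomials in $e$ unknowns, each zero in the residue field with invertible Jacobian lifts to a zero in the ring. Complete local rings are Henselian, and the property passes to ultraproducts and to directed unions along local inclusions. For a finite tuple $\xi$ of variables, the Henselization $K\langle\xi\rangle\subseteq K[[\xi]]$ of $K[\xi]_{(\xi)}$ is a directed union of regular local rings essentially of finite type over $K$.

## 3. The lifting theorem

Let $R\subseteq B$ be domains. A **cover of $B$ over $R$** is a surjective $R$-algebra homomorphism $\rho\colon E\to B$ such that $E$ is a domain and $J=\ker\rho$ has the following property.

> $(*)$ Every system $N$ of $e$ polynomials over $E$ in $e$ unknowns, with $N(0)\equiv0$ and $\partial N(0)\equiv I \pmod J$, has a zero with entries in $J$.

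We identify $R$ with its image in $E$. A *lift* of an element, tuple or matrix over $B$ is a preimage under $\rho$. We record three observations.

**(a)** *If $E$ is a Henselian local domain, then $(*)$ is automatic.* Indeed, (H) gives a zero $w$ with entries in the maximal ideal. Write $0=N(w)=N(0)+Mw$, where $M\equiv I$ modulo the maximal ideal. Then $w=-M^{-1}N(0)$ has entries in $J$.

**(b)** *If $B'\subseteq B$ and $R'\subseteq R\cap B'$ are subrings, then $\rho^{-1}(B')\to B'$ is a cover over $R'$.* This holds because the kernel is still $J$.

**(c)** *Let $\tilde y$ lift $y$, and let $g,h$ be polynomials over $R$. If $(hg)(\tilde y)=0$ and $h(y)\ne0$, then $g(\tilde y)=0$.* Indeed, $h(\tilde y)\neq0$ and $E$ is a domain.

**Theorem 2.** *Let $0\le m\le n$, let $R=K[[X_1,\dots,X_m]]$ and $B=K[[X_1,\dots,X_n]]$, and let $\rho\colon E\to B$ be a cover over $R$. Then every solution $y$ in $B$ of a finite polynomial system $F(Y)=0$ over $R$ lifts to a solution in $E$.*

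*Proof.* We use induction on $n$. For each $n$ we treat $m=0$ before $m>0$. If $n=0$, then $B=R$ and $y$ is its own lift. Let $n>0$.

### Step 1. Reduction to a system of full rank

We show that we may assume the following.

> $(\dagger)$ $F$ consists of $e$ polynomials, and the ideal of $B$ generated by the $e\times e$ minors of $\partial F(y)$ contains an element $\delta\ne0$, with $\delta\in R$ if $m>0$.

*Case $m=0$.* Apply (J) with $\mathfrak p=\mathfrak q$ equal to the kernel of $K[Y]\to B$, $Y\mapsto y$. The resulting system $G$ satisfies $(\dagger)$. By (c), a lift of $y$ that solves $G$ also solves $F$. So we replace $F$ by $G$.

*Case $m>0$.* Let $c$ be the tuple of coefficients of $F$, ordered so that $c_1,\dots,c_d$ is a transcendence basis of $K(c)$ over $K$. Let $\mathfrak a\subseteq K[C,Y]$ be the ideal of all polynomial relations satisfied by $(c,y)$.

Take one variable $\xi_b$ for each $b$ in the maximal ideal of $B$. Let $E_0$ be the union of the rings $K\langle\xi\rangle$ over all finite sets $\xi$ of these variables. By (a), the substitution $\xi_b\mapsto b$ is a cover $E_0\to B$ over $K$.

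By the case $m=0$ of the theorem, $(c,y)$ lifts to a zero $(c^*,y^*)$ of $\mathfrak a$ in $E_0$. By (H), this zero lies in a regular subring of $E_0$ which is a localization of $K[c^*,y^*,z^*]$ for some finite tuple $z^*$. Let $z$ be the image of $z^*$ in $B$.

Apply (J) in $K[C,Y,Z]$. Take for $\mathfrak p$ the ideal of relations of $(c^*,y^*,z^*)$, and for $\mathfrak q$ the ideal of polynomials whose value at $(c,y,z)$ is a non-unit of $B$. We obtain polynomials $G=(G_1,\dots,G_s)$ and $h$ over $K$ such that
$$G(c,y,z)=0,\qquad h\mathfrak a\subseteq(G),\qquad h(c,y,z)\neq 0,$$
and some $s\times s$ minor of $\partial G(c,y,z)$ is a **unit** of $B$. Consider the following system over $R$, which has the solution $(c,y,z)$:
$$G(C,Y,Z)=0,\qquad C_1-c_1=\dots=C_d-c_d=0. \tag{1}$$

*It suffices to lift this solution of (1).* Suppose that a lift $(\tilde c,\tilde y,\tilde z)$ solves (1) in $E$. By (c), $(\tilde c,\tilde y)$ is a zero of $\mathfrak a$. For $j>d$, let $\mu\in K[c_1,\dots,c_d][T]$ be the minimal polynomial of $c_j$, with denominators cleared. The relation $\mu(c_j)=0$ belongs to $\mathfrak a$, and $\tilde c_i=c_i$ for $i\le d$. Hence $\mu(\tilde c_j)=0$. In characteristic zero we have $\mu=(T-c_j)\nu$ in $R[T]$ with $\nu(c_j)\ne0$, so (c) gives $\tilde c_j=c_j$. Thus $(c,\tilde y)$ is a zero of $\mathfrak a$, and in particular $F(\tilde y)=0$.

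*The system (1) satisfies $(\dagger)$.* Let $M$ be its Jacobian matrix at $(c,y,z)$. We claim that the ideal of $(s+d)\times(s+d)$ minors of $M$ meets the multiplicative set $K[c_1,\dots,c_d]\setminus\{0\}\subseteq R$.

If not, some prime $\mathfrak r$ of $B$ contains these minors and misses this set. Then $c_1,\dots,c_d$ remain algebraically independent over $K$ in $L=\operatorname{Frac}(B/\mathfrak r)$. Since the characteristic is zero, there are $K$-derivations $\Delta_1,\dots,\Delta_d$ of $L$ for which $(\Delta_jc_i)_{i,j\le d}$ is the identity matrix.

View $M$ as an $L$-linear map with target $L^s\oplus L^d$. Since $G$ has coefficients in $K$, the chain rule shows that $M$ sends the vectors $\Delta_j(c,y,z)$ to the standard basis of $0\oplus L^d$. The image of $M$ also projects onto $L^s$, because $\partial G(c,y,z)$ has a unit minor. So $M$ has rank $s+d$ over $L$, contrary to the choice of $\mathfrak r$.

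We replace $F$ and $y$ by (1) and $(c,y,z)$. From now on $(\dagger)$ holds in both cases.

### Step 2. An approximate lift

Put $B'=K[[X_2,\dots,X_n]]$ and $R'=K[[X_2,\dots,X_m]]$, with $R'=K$ if $m\le1$. Here the coordinates are chosen by applying (W) to $\delta$, in $B$ if $m=0$ and in $R$ if $m>0$. In both cases the change of variables preserves $R$.

We obtain a distinguished polynomial $P\in B'[X_1]$ in the ideal of $e\times e$ minors of $\partial F(y)$, with $P\in R'[X_1]$ if $m>0$. By Cramer's rule there is a matrix $H$ over $B$ such that
$$F(y)=0,\qquad \partial F(y)H-PI=0. \tag{2}$$
Write (2) as $\Psi(P,v)=0$, where $v$ lists the entries of $y$ and $H$, and $\Psi$ is a tuple of polynomials over $R$.

**Claim.** *There are lifts $\tilde P,\tilde v$ of $P,v$ such that $\Psi(\tilde P,\tilde v)$ has entries in $\tilde P^2J$.*

Divide by the distinguished polynomial $P^2$:
$$v=r+P^2q,\qquad \Psi=\Psi_0+P^2\Psi_1.$$
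Here $r$ has entries in $B'[X_1]$. If $m>0$, the second division is performed on coefficients, in $R$, so that $\Psi_0$ has coefficients in $R'[X_1]$. If $m=0$, we take $\Psi_0=\Psi$ and $\Psi_1=0$.

The tuple $\Psi_0(P,r)$ has entries in $B'[X_1]$ and vanishes modulo $P^2B$. By (W),
$$\Psi_0(P,r)=P^2t \tag{3}$$
for a tuple $t$ over $B'[X_1]$.

Regard the coefficients of $r$ and $t$, as polynomials in $X_1$, as unknowns. Do the same with the coefficients of $P$ if $m=0$, but keep them fixed if $m>0$. Comparing powers of $X_1$ in (3) gives a finite polynomial system over $R'$ together with a solution in $B'$. By (b) and induction on $n$, this solution lifts to $\rho^{-1}(B')$.

Now substitute for $X_1$ a lift of $X_1$ in $E$, using $X_1\in R$ itself if $m>0$. This gives lifts $\tilde P,\tilde r,\tilde t$ satisfying (3), with $\tilde P=P$ if $m>0$. Choose any lift $\tilde q$ of $q$, and put $\tilde v=\tilde r+\tilde P^2\tilde q$. Then
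$$\Psi(\tilde P,\tilde v)\equiv\Psi_0(\tilde P,\tilde r)\equiv0\pmod{\tilde P^2E}.$$
Write $\Psi(\tilde P,\tilde v)=\tilde P^2b$. Applying $\rho$ gives $0=P^2\rho(b)$, so $b$ has entries in $J$. This proves the claim.

### Step 3. Newton's correction

By the claim we have lifts $\tilde y,\tilde H,\tilde P$ with
$$F(\tilde y)=\tilde P^2a,\qquad \partial F(\tilde y)\tilde H=\tilde PI+\tilde P^2A,$$
where the vector $a$ and the matrix $A$ have entries in $J$. For a column $W$ of $e$ unknowns, Taylor's formula gives
$$F(\tilde y+\tilde P\tilde HW)=\tilde P^2\bigl(a+(I+\tilde PA)W+Q(W)\bigr),$$
where $Q$ is a tuple of polynomials over $E$ with no terms of degree less than two. By $(*)$, the expression in parentheses has a zero $w$ with entries in $J$. Then $\tilde y+\tilde P\tilde Hw$ lifts $y$ and solves $F=0$. ∎

## 4. Compatible embeddings of power series rings

Return to $K=\operatorname{ulim}_pK_p$, and put
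$$B_n=K[[X_1,\dots,X_n]],\qquad D_n=\operatorname{ulim}_pK_p[[X_1,\dots,X_n]].$$
Let $B_\infty$ and $D_\infty$ be the unions of these two chains. Taking the ultraproduct of each coefficient separately defines a $K$-algebra map $\rho\colon D_\infty\to B_\infty$ with $\rho(D_n)=B_n$. Each $D_n$, and each ultrapower of it, is a Henselian local domain.

A *good lift* of a finite set $A\subseteq B_\infty$ is a $K$-algebra map $\sigma\colon K[A]\to D_\infty$ such that

- $\rho\sigma(a)=a$ for all $a\in A$;
- $\sigma(A\cap B_i)\subseteq D_i$ for all $i$;
- $\sigma(X_i)=X_i$ whenever $X_i\in A$.

**Lemma 3.** *Let $n\le\infty$, and suppose that every finite subset of $B_n$ has a good lift. Then there are an ultrafilter $\mathcal U$ and a $K$-algebra map $\eta\colon B_n\to D_n^{\mathcal U}$ that fixes the variables, sends $B_i$ into $D_i^{\mathcal U}$ for $i\le n$, and makes $\rho^{\mathcal U}\eta$ the diagonal embedding.*

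*Proof.* Choose a good lift $\sigma_A$ of each finite $A\subseteq B_n$. The sets $\{A:A\supseteq A_0\}$, for finite $A_0$, have the finite intersection property. Let $\mathcal U$ be an ultrafilter containing them. For each $b\in B_n$, almost all $A$ contain $b$, so we may put $\eta(b)=\operatorname{ulim}_A\sigma_A(b)$. Each required identity or membership involves finitely many elements, and so holds for almost all $A$. ∎

**Proposition 4.** *Every finite set $A\subseteq B_\infty$ has a good lift.*

*Proof.* We use induction on $n$, where $A\subseteq B_n$. The case $n=0$ is trivial. Let $n>0$, and enlarge $A$ so that it contains $X_n$.

By induction and Lemma 3, we have a map $\eta\colon B_{n-1}\to D_{n-1}^{\mathcal U}\subseteq D_n^{\mathcal U}$. Let $E$ be the preimage of the diagonal copy of $B_n$ under the surjection $\rho^{\mathcal U}\colon D_n^{\mathcal U}\to B_n^{\mathcal U}$. Make $E$ a $B_{n-1}$-algebra through $\eta$. By (a) and (b), $E\to B_n$ is a cover over $B_{n-1}$.

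Take unknowns $Y_a$ for $a\in A$. Consider the system consisting of generators for the ideal of $K$-polynomial relations among the elements of $A$, together with the equations $Y_a=a$ for $a\in A\cap B_{n-1}$. Theorem 2 gives elements $\tilde a\in D_n^{\mathcal U}$ that satisfy these relations, with
$$\rho^{\mathcal U}(\tilde a)=a\quad(a\in A),\qquad \tilde a=\eta(a)\quad(a\in A\cap B_{n-1}).$$
In particular, $\tilde a\in D_i^{\mathcal U}$ if $a\in B_i$ with $i\le n$, and $\tilde a=X_i$ if $a=X_i$ with $i<n$.

These finitely many conditions hold simultaneously at almost every index of the ultrapower. Choosing one such index gives a map $\sigma\colon K[A]\to D_n$ with all the properties of a good lift, except possibly $\sigma(X_n)=X_n$.

Write $\sigma(X_n)=\operatorname{ulim}_pg_p$. For each $N$ we have $g_p\equiv X_n$ modulo $(X_1,\dots,X_n)^N$ for almost all $p$. Hence, for almost all $p$, the substitution $X_n\mapsto g_p$ is an automorphism of $K_p[[X_1,\dots,X_n]]$ fixing $K_p[[X_1,\dots,X_{n-1}]]$. The ultraproduct $\theta$ of these automorphisms fixes $D_{n-1}$, and the same congruences give $\rho\theta=\rho$. So $\theta^{-1}\sigma$ is a good lift. ∎

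Now apply Lemma 3 with $n=\infty$. Let $\mathcal W$ be the set of pairs $w=(p,A)$, with $p$ prime and $A\subseteq B_\infty$ finite. Call a subset of $\mathcal W$ large if, for $\mathcal U$-almost all $A$, it contains $(p,A)$ for almost all $p$. This defines a non-principal ultrafilter. With $K_{(p,A)}=K_p$ we have
$$\mathfrak D_n:=D_n^{\mathcal U}=\operatorname{ulim}_wK_w[[X_1,\dots,X_n]].$$
The restrictions $\eta_n\colon B_n\to\mathfrak D_n$ of $\eta$ are $K[X_1,\dots,X_n]$-algebra maps, and $\eta_{n+1}$ extends $\eta_n$.

## 5. Proof of Theorem 1

**Lemma 5.** *Let $k$ be a field and $A=k[[X_1,\dots,X_n]]$. Every ring homomorphism $\psi\colon A\to\mathfrak D_n$ that fixes the variables is faithfully flat.*

*Proof.* The map is local, so it suffices to prove flatness.

Let $z_1,\dots,z_n$ be a system of parameters of $A$. Then $(X)^N\subseteq(z)\subseteq(X)$ for some $N$. These inclusions are expressed by finitely many equations, so they hold for almost all components of $\psi(z)$. Those components are therefore systems of parameters, hence regular sequences, in $K_w[[X]]$. By Łoś' theorem, $\psi(z)$ is a regular sequence in $\mathfrak D_n$. The Koszul complex gives
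$$\operatorname{Tor}_i^A\bigl(A/(z_1,\dots,z_h),\mathfrak D_n\bigr)=0\qquad(i\ge1,\ 0\le h\le n). \tag{4}$$

We show by descending induction on $i\ge1$ that $\operatorname{Tor}_i^A(M,\mathfrak D_n)=0$ for all finitely generated $M$. This holds for $i>n$, since $A$ is regular. For the inductive step, a prime filtration reduces us to $M=A/\mathfrak p$.

Let $h$ be the height of $\mathfrak p$, and choose a system of parameters with $z_1,\dots,z_h\in\mathfrak p$. Then $\mathfrak p$ is minimal over $(z_1,\dots,z_h)$, so there is an exact sequence
$$0\to A/\mathfrak p\to A/(z_1,\dots,z_h)\to M'\to0.$$
By (4), $\operatorname{Tor}_i^A(A/\mathfrak p,\mathfrak D_n)$ is a quotient of $\operatorname{Tor}_{i+1}^A(M',\mathfrak D_n)$, which is zero by induction. ∎

**Objects.** Let $\Lambda=(R,\mathbf x,k,u)$, with $\mathbf x$ of length $n$. The completion $\widehat R$ has a unique coefficient field $k^*$ containing $k$ [Ma, Theorem 28.3]. Put $A_\Lambda=k^*[[X_1,\dots,X_n]]$, and define
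$$\theta_\Lambda\colon A_\Lambda\to\widehat R,\qquad \psi_\Lambda\colon A_\Lambda\to\mathfrak D_n$$
as follows. The map $\theta_\Lambda$ is the $k^*$-algebra surjection with $X_i\mapsto x_i$; let $I_\Lambda$ be its kernel. The map $\psi_\Lambda$ applies to the coefficients the embedding $k^*\cong R/\mathfrak m\to K$ induced by $u$, and then applies $\eta_n$. Set
$$\mathfrak D(\Lambda)=\mathfrak D_n/\psi_\Lambda(I_\Lambda)\mathfrak D_n,\qquad \eta_\Lambda\colon R\to\widehat R\cong A_\Lambda/I_\Lambda\to\mathfrak D(\Lambda).$$
The map $\eta_\Lambda$ is faithfully flat, by Lemma 5, base change, and faithful flatness of completion. The maximal ideal of $\mathfrak D(\Lambda)$ is generated by the $X_i$, so it equals $\mathfrak m\mathfrak D(\Lambda)$.

Choose finitely many generators of $I_\Lambda$, and represent their images under $\psi_\Lambda$ by families of non-units in the rings $K_w[[X]]$. Let $I_{\Lambda,w}$ be the ideal generated by the $w$-th components. Then
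$$\mathfrak D(\Lambda)=\operatorname{ulim}_wK_w[[X]]/I_{\Lambda,w}.$$
This ring contains $K$, so it has characteristic zero and is an object of $\mathbf{Lef}_{\mathcal W}$.

**Morphisms.** Let $\alpha\colon\Lambda\to\Gamma=(S,\mathbf y,l,v)$ be a morphism, with $\mathbf y$ of length $n'\ge n$.

First, $\widehat\alpha(k^*)\subseteq l^*$. To see this, let $a\in k^*$ have minimal polynomial $\mu$ over $k$. Both $\widehat\alpha(a)$ and the element of $l^*$ with the same residue are roots of $\alpha(\mu)\in l[T]$. Their common residue is a simple root, so they are equal.

Let $\alpha_*\colon A_\Lambda\to A_\Gamma$ apply $\widehat\alpha$ to the coefficients and fix $X_1,\dots,X_n$. Then
$$\theta_\Gamma\alpha_*=\widehat\alpha\,\theta_\Lambda,\qquad \psi_\Gamma\alpha_*=\psi_\Lambda.$$
The first identity holds because $\alpha(x_i)=y_i$. The second holds because $v\alpha=u$ and $\eta_{n'}$ extends $\eta_n$.

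It follows that $\psi_\Lambda(I_\Lambda)\subseteq\psi_\Gamma(I_\Gamma)$. So the inclusion $\mathfrak D_n\subseteq\mathfrak D_{n'}$ induces a map $\mathfrak D(\alpha)\colon\mathfrak D(\Lambda)\to\mathfrak D(\Gamma)$, and
$$\mathfrak D(\alpha)\,\eta_\Lambda=\eta_\Gamma\,\alpha.$$
By Łoś' theorem, $I_{\Lambda,w}\subseteq I_{\Gamma,w}$ for almost all $w$. Hence $\mathfrak D(\alpha)$ is the ultraproduct of the local homomorphisms induced by the inclusions of power series rings. Since all these maps are induced by inclusions, $\mathfrak D$ preserves identities and composition.

**Arbitrary rings.** Let $R$ be a Noetherian local ring containing $\mathbb Q$. Lifting a transcendence basis $(t_j)$ of $R/\mathfrak m$ over $\mathbb Q$ gives a subfield $k\subseteq R$ over which $R/\mathfrak m$ is algebraic.

Take $K_p$ to be an algebraic closure of the rational function field over $\mathbb F_p$ in variables $(T_j)$ with the same index set. Then $K$ is algebraically closed, and the classes of the $T_j$ are algebraically independent over $\mathbb Q$. So $R/\mathfrak m$ embeds in $K$, and $R$ underlies an object of $\mathbf{Coh}_K$. This completes the proof of Theorem 1. ∎

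## 6. A shortcut with larger hulls

The case $m>0$ of Theorem 2 served to place $\eta(B_n)$ in an ultraproduct of power series rings in exactly $n$ variables. This is used in the transfer results of [AS, §5]. Theorem 1 as stated does not require it, and follows from the case $m=0$ alone.

For each finite $A\subseteq B_\infty$, choose $N=N(A)$ with $A\subseteq B_N$. The case $m=0$, applied to the cover $D_N\to B_N$, gives a $K$-algebra map
$$\sigma_A\colon K[A,X_1,\dots,X_N]\to D_N$$
such that $\rho\sigma_A$ is the inclusion. Correct it by an automorphism as in Proposition 4, now substituting for all the variables, so that it fixes every $X_i$. The construction of Lemma 3 then gives a single homomorphism fixing the variables:
$$B_\infty\longrightarrow\mathfrak E:=\operatorname{ulim}_{(p,A)}K_p[[X_1,\dots,X_{N(A)}]].$$

Use $\mathfrak E$ in place of every $\mathfrak D_n$ in Section 5. Lemma 5 still holds: almost all components of $\psi(z)$ are $n$-tuples generating an ideal with radical $(X_1,\dots,X_n)$ in a regular local ring, so they are regular sequences. The construction of the functor and of the faithfully flat natural transformation is unchanged. The components now have unbounded dimension, and $\mathfrak m$ no longer generates the maximal ideal of the hull.
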